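\documentclass[a4paper,10pt,reqno]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\emb}{\operatorname{emb}\nolimits}

\begin{document}

\begin{frontmatter}
\title{Neighbour Degree Sums in the Kelly--Ulam Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the Kelly--Ulam conjecture for every graph that has no three consecutive degrees and in which the sum of the degrees of the neighbours of a vertex depends only on its degree. In particular, every graph with an equitable partition into two cells is reconstructible. No symmetry is assumed, and the numbers of degrees and of card types are not bounded.
\end{abstract}
\end{frontmatter}

\section{Introduction}
According to the conjecture of Kelly \cite{Kelly} and Ulam \cite{Ulam}, two graphs on at least three vertices that have the same vertex-deleted subgraphs, counted with multiplicity, are isomorphic. McKay \cite{McKay} verified this by computer up to order $13$. Among the classes for which it is proved, the following are the closest to our subject:
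\begin{enumerate}
\item regular graphs and, more generally, graphs with no two consecutive degrees \cite{BH,NW};
\item graphs with an irreducible characteristic polynomial \cite{Tutte} and, more generally, graphs of order $n$ with $n$ main eigenvalues \cite{GM};
\item graphs whose cards fall into two isomorphism types \cite{Z}.
\end{enumerate}
The simplest case left open by the first item is that of graphs with degrees $j$ and $j+1$. These are edge-reconstructible \cite{MEH}, but their reconstruction from vertex-deleted subgraphs is an open problem.

Zinchenko \cite{Z} reduced the third item to this case. He showed that in a counterexample every card has exactly two extensions with the right deck, deduced that the automorphism group is transitive on each degree class, and used this symmetry to reach a contradiction.

We replace the assumption on the cards by one numerical condition at each vertex, and we allow any number of degrees. The resulting theorem contains the first and third items. It applies, for instance, to any two regular graphs joined by any biregular bipartite graph. It does not settle the conjecture, nor the general case of two degrees.

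\subsection{Organization of the paper}
Write $d(x)$ for the degree of a vertex $x$, and put $s(x)=\sum_{y\sim x}d(y)$. A degree $j$ of $G$ is \emph{paired} if $j-1$ or $j+1$ is also a degree of $G$. Consider two conditions:
\begin{enumerate}
\item[(A)] no three consecutive integers are all degrees of $G$;
\item[(B)] vertices with the same paired degree have the same value of $s$.
\end{enumerate}

\begin{thm}\label{main}
Every graph on at least three vertices that satisfies \textup{(A)} and \textup{(B)} is determined up to isomorphism by its deck.
\end{thm}

\begin{cor}\label{cor}
A graph on at least three vertices is reconstructible in each of the following cases:
\begin{enumerate}
\item[(a)] it has an equitable partition into two cells;
\item[(b)] it satisfies \textup{(A)} and its degree partition is equitable;
\item[(c)] it satisfies \textup{(A)} and has exactly two main eigenvalues.
\end{enumerate}
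\end{cor}

Parts (a) and (b) are immediate from the theorem. For (c), a graph with two main eigenvalues satisfies $s(x)=\alpha d(x)+\beta$ for some constants $\alpha,\beta$ \cite{Hagos}; see \cite{HKLQ} for constructions. For such graphs without $4$-cycles, Spier \cite{Spier} recovered the characteristic polynomial from those of the cards.

Section 2 associates a vector with every card of a counterexample and proves an identity for these vectors. Section 3 uses it to reduce the problem to one pair of consecutive degrees. In Sections 4 and 5 we find a module that is a strongly regular graph with one vertex removed (Theorem \ref{structure}). Section 6 shows that a counterexample cannot have this structure.

We take several tools from \cite{Z}: the vectors $z_v$, their eigenvalue and inner product identities in the case of two degrees, the estimates behind Lemma \ref{potential}, the rank argument of Proposition \ref{module}, and the two arguments of Section 6. All of them are proved here in the form we need. The new steps are the reduction in Section 3, the extremal choice in Section 4, and the closure argument in Section 5. The last two remove the need for uniqueness of extensions and for automorphisms.

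\subsection{Preliminaries}
Throughout, $G$ is a finite simple graph on a set $V$ of $n$ vertices, with adjacency matrix $A$. Its \emph{cards} are the graphs $G-v$, and its \emph{deck} is the multiset of their isomorphism types. We write $N(v)$ for the neighbourhood of $v$, $a_G(v)$ for the indicator vector of $N(v)$, and $\varepsilon_v$ for that of $\{v\}$. The symbols $d$, $s$, $N$, $\sim$ refer to $G$ unless they carry a subscript. A statement in square brackets stands for its truth value, $1$ or $0$.

A partition of $V$ is \emph{equitable} if the number of neighbours that a vertex has in a given cell depends only on the cell of that vertex. An eigenvalue of $A$ is \emph{main} if it has an eigenvector with nonzero coordinate sum. A set $B\subseteq V$ is a \emph{module} if all its vertices have the same neighbours in $V\setminus B$. A regular graph is \emph{strongly regular} if the number of common neighbours of two distinct vertices depends only on whether they are adjacent.

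Let $\emb(J,G)$ be the number of isomorphisms from $J$ onto induced subgraphs of $G$. Kelly's lemma \cite{Kelly} says that the deck of $G$ determines $\emb(J,G)$ whenever $J$ has fewer than $n$ vertices.

\section{Card extensions}
The \emph{list} of a graph is the multiset of the pairs $(d(x),s(x))$ over all its vertices. The next lemma is a weak form of \cite[Lemma 3.3]{NW}.

\begin{lem}\label{list}
Let $G$ and $H$ have the same deck, with $n\ge3$. If $G-v\cong H-v'$, then $d_G(v)=d_H(v')$ and $s_G(v)=s_H(v')$. In particular, $G$ and $H$ have the same list.
\end{lem}
\begin{proof}
By Kelly's lemma the two graphs have equally many edges. Hence vertices with isomorphic cards have equal degrees, and $\sum_x d(x)^2$ is the same in $G$ and $H$. The claim about $s$ now follows from
\[
\sum_{x\ne v}d_{G-v}(x)^2=\sum_{x\in V}d(x)^2-d(v)^2-2s(v)+d(v).\qedhere
\]
\end{proof}

Taking $H=G$, we see that if $G$ has at most two card types, then $(d,s)$ takes at most two values. So $G$ satisfies (A) and (B), and Theorem \ref{main} contains the theorem of \cite{Z}.

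A \emph{second extension} of the card $G-v$ is a graph $K\ne G$ on $V$ that has the same list as $G$ and satisfies $K-v=G-v$. Here graphs are compared as labelled graphs, so $K$ may be isomorphic to $G$.

\begin{lem}\label{ext}
Let $G\not\cong H$ have the same deck, with $n\ge3$. Then every card of $G$ has a second extension isomorphic to $H$.
\end{lem}
\begin{proof}
Take an isomorphism $H-v'\to G-v$, extend it by $v'\mapsto v$, and let $K$ be the image of $H$. Then $K\ne G$, and $K$ has the same list as $G$ by Lemma \ref{list}.
\end{proof}

\emph{Until the end of Section 5 we assume only that $G$ satisfies \textup{(A)} and \textup{(B)}, and that one second extension $K_v$ has been chosen for every $v\in V$.} Put
\[
z_v=a_G(v)-a_{K_v}(v),\qquad X_v=\{x:z_v(x)=1\},\qquad Y_v=\{x:z_v(x)=-1\},
\]
\[
S_v=X_v\cup Y_v,\qquad k_v=|X_v|.
\]
Thus $v$ loses its neighbours in $X_v$ and gains its non-neighbours in $Y_v$. We have $v\notin S_v$ and $S_v\ne\varnothing$.

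Whenever $j$ and $j+1$ are both degrees of $G$, the vertices with these two degrees form the \emph{level} $j$. Those of degree $j$ are \emph{low}, and those of degree $j+1$ are \emph{high}. By (A), the levels are disjoint, so no vertex is both low and high. By (B), $s$ has a constant value $\varphi(i)$ on the vertices of each paired degree $i$. For $x$ in level $j$, put $\mu(x)=\varphi(j+1)-\varphi(j)$.

\begin{lem}\label{basic}
Let $v\in V$.
\begin{enumerate}
\item[(a)] All vertices of $X_v$ are high and all vertices of $Y_v$ are low. Each level contains equally many vertices of $X_v$ and of $Y_v$. In particular, $|Y_v|=k_v\ge1$.
\item[(b)] For every vertex $x$ of paired degree,
\[
(Az_v)(x)=\bigl(\mu(x)-d(v)\bigr)z_v(x)+k_v[x=v].
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $K=K_v$.

(a) Since $G$ and $K$ have equally many edges, $d_K(v)=d(v)$. Thus $d_K=d-z_v$ on all of $V$. Every degree of $K$ is a degree of $G$, which gives the first assertion. For a level $j$, the vertices that acquire degree $j$ in passing from $G$ to $K$ are the vertices of $X_v$ in that level. Those that cease to have degree $j$ are the vertices of $Y_v$ in that level. The two numbers are equal because the degree sequences agree.

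(b) For $x=v$ both sides equal $|X_v|$. For $x\ne v$ we have
\begin{align*}
s_K(x)&=\sum_{y\sim x,\ y\ne v}\bigl(d(y)-z_v(y)\bigr)+\bigl([x\sim v]-z_v(x)\bigr)d(v)\\
&=s(x)-(Az_v)(x)-d(v)z_v(x).
\end{align*}
The degree $d_K(x)$ is one of the two degrees of the level of $x$. Since $K$ has the same list as $G$, we get $s_K(x)=\varphi(d_K(x))$. Therefore $s(x)-s_K(x)=\mu(x)z_v(x)$, and (b) follows.
\end{proof}

\begin{lem}\label{pair}
For any two distinct vertices $u,v$,
\begin{equation}\label{eq:pair}
\bigl(d(v)-d(u)\bigr)\,|S_u\cap S_v|=k_vz_u(v)-k_uz_v(u).
\end{equation}
\end{lem}
\begin{proof}
For $x\in S_u\cap S_v$, the numbers $z_u(x)$ and $z_v(x)$ are both $1$ if $x$ is high, and both $-1$ if $x$ is low. Since $z_u$ is supported on vertices of paired degree, Lemma \ref{basic}(b) gives
\[
z_u^{\mathsf T}Az_v=k_vz_u(v)+\sum_{x\in S_u\cap S_v}\bigl(\mu(x)-d(v)\bigr).
\]
The left-hand side is symmetric in $u$ and $v$. Subtract the same equality with $u$ and $v$ interchanged. The terms $\mu(x)$ cancel, leaving \eqref{eq:pair}.
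\end{proof}

\section{Reducing to one level}

\begin{prop}[Reduction]\label{reduction}
Every vertex $u$ lies in a level, and $S_u$ is contained in that level.
\end{prop}
\begin{proof}
Say that $u$ \emph{points up} if $S_u$ meets a level $j$ with $d(u)<j$, and that $u$ \emph{points down} if $S_u$ meets a level $j$ with $d(u)>j+1$. Since $S_u$ meets some level, it suffices to show that neither can happen.

Suppose that $u$ points up to level $j$. By Lemma \ref{basic}(a), this level contains a low vertex $v\in Y_u$. The left-hand side of \eqref{eq:pair} is nonnegative and $z_u(v)=-1$, so $z_v(u)=-1$. Hence
\begin{enumerate}
\item[(i)] if $u$ points up, then $u$ is low, and some low vertex $v$ points down.
\end{enumerate}

Suppose that $u$ points down to level $j$. This level contains a high vertex $v\in X_u$. Now the left-hand side of \eqref{eq:pair} is nonpositive and $z_u(v)=1$, so $z_v(u)=1$. Hence
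\begin{enumerate}
\item[(ii)] if $u$ points down, then $u$ is high, and some high vertex $v$ points up.
\end{enumerate}

The low vertex $v$ in (i) would be high by (ii), and the high vertex $v$ in (ii) would be low by (i). Both cases are therefore impossible.
\end{proof}

Fix a level $j$, and let $L$ and $U$ be its sets of low and high vertices. Put $\theta=\varphi(j+1)-\varphi(j)-j$. All degrees are now known to be paired, so Lemma \ref{basic}(b) holds at every vertex of $G$. For $u\in L\cup U$ it reads
\begin{equation}\label{eq:eigen}
Az_u=\lambda_uz_u+k_u\varepsilon_u,\qquad
\lambda_u=\begin{cases}\theta,&u\in L,\\ \theta-1,&u\in U.\end{cases}
\end{equation}

\section{Main identities}
Call $v\in L$ and $w\in U$ \emph{linked} if $w\in X_v$ or $v\in Y_w$. The first alternative requires $v\sim w$ and the second requires $v\nsim w$, so at most one of them holds. Specializing \eqref{eq:pair} to our level gives the following.

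\begin{lem}\label{linked}
\leavevmode
\begin{enumerate}
\item[(a)] Let $u,u'$ lie both in $L$ or both in $U$. If $u'\in S_u$, then $u\in S_{u'}$ and $k_u=k_{u'}$.
\item[(b)] For $v\in L$ and $w\in U$,
\[
|S_v\cap S_w|=k_w[w\in X_v]+k_v[v\in Y_w].
\]
In particular, $v$ and $w$ are linked if and only if $S_v\cap S_w\ne\varnothing$.
\end{enumerate}
\end{lem}

For $u\in L\cup U$ define
\[
T_u=\bigl(U\cap N(u)\bigr)\cup\bigl(L\setminus(N(u)\cup\{u\})\bigr),\qquad C_u=T_u\setminus S_u,
\]
\[
\pi(u)=k_u+\theta\,[u\in L].
\]
The set $T_u$ consists of the vertices that $u$ could lose or gain, so $S_u\subseteq T_u$. The set $C_u$ is the part of $T_u$ that the extension $K_u$ does not use.

\begin{lem}\label{potential}
Let one of $u,u'$ lie in $L$ and the other in $U$, and let $u'\in S_u$. Then
\[
C_u\cap S_{u'}=\varnothing\qquad\text{and}\qquad |C_{u'}\cap S_u|=\pi(u)-\pi(u').
\]
\end{lem}
\begin{proof}
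For distinct $x,y\in L\cup U$, equation \eqref{eq:eigen} gives
\begin{align*}
|T_x\cap S_y|&=|N(x)\cap X_y|+|Y_y|-|N(x)\cap Y_y|-[x\in Y_y]\\
&=k_y+\lambda_yz_y(x)-[x\in Y_y].
\end{align*}
We have $u\notin S_{u'}$, and $|S_u\cap S_{u'}|=k_{u'}$ by Lemma \ref{linked}(b). Taking $(x,y)=(u,u')$ gives $|T_u\cap S_{u'}|=k_{u'}$, which proves the first claim.

Now take $(x,y)=(u',u)$. If $u\in L$, then $|T_{u'}\cap S_u|=k_u+\theta$. If $u\in U$, then $|T_{u'}\cap S_u|=k_u-(\theta-1)-1=k_u-\theta$. In both cases, subtracting $k_{u'}$ leaves $\pi(u)-\pi(u')$.
\end{proof}

Lemmas \ref{linked}(a) and \ref{potential} show that $\pi(u')\le\pi(u)$ for all $u'\in S_u$. Let $M$ be the set of vertices of $L\cup U$ at which $\pi$ is smallest. Then $S_u\subseteq M$ for every $u\in M$, and so $M$ meets both $L$ and $U$. The number $k_u$ has a constant value $k_0$ on $M\cap L$ and a constant value $k_1$ on $M\cap U$. By Lemma \ref{potential},
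\begin{equation}\label{eq:tight}
C_v\cap S_w=C_w\cap S_v=\varnothing\qquad\text{for all linked }v,w\in M.
\end{equation}

\section{A component of the switching graph}
The aim of this section is the following description of the graphs in which no card has a unique extension.

\begin{thm}\label{structure}
Let $G$ satisfy \textup{(A)} and \textup{(B)}, and let $K_v$ be a second extension of $G-v$ for each $v\in V$. Then $G$ has a nonempty module $B$, and there is a strongly regular graph $F$ on $B\cup\{r\}$, where $r$ is a new vertex, such that:
\begin{enumerate}
\item[(a)] $F$ is neither complete nor edgeless, and $F-r=G[B]$;
\item[(b)] for every $u\in B$, the graphs $K_u$ and $G$ differ only on pairs inside $B$, and $K_u[B]\cong F-u$.
\end{enumerate}
\end{thm}

The hypothesis and the conclusion are both preserved by complementation. For the hypothesis, use $d_{\overline G}(x)=n-1-d(x)$ and
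\[
s_{\overline G}(x)=2|E(\overline G)|-d_{\overline G}(x)-(n-1)d(x)+s(x).
\]
Replacing $G$ and all $K_v$ by their complements interchanges $L$ and $U$ and negates every $z_v$. By \eqref{eq:eigen}, it replaces $\lambda_u$ by $-\lambda_u-1$, hence $\theta$ by $-\theta$ and $\pi$ by $\pi-\theta$. So it preserves $M$ and interchanges $k_0$ and $k_1$. We may therefore assume that
\begin{equation}\label{eq:order}
k_0\le k_1.
\end{equation}

The \emph{switching graph} on $M\cap L$ joins each vertex $v$ to the vertices of $Y_v$. By Lemma \ref{linked}(a), it is an undirected $k_0$-regular graph.

\begin{lem}\label{spread}
Let $v\in M\cap L$ and $w\in M\cap U$ be linked. Then $w$ is linked to every vertex in the component of the switching graph that contains $v$.
\end{lem}
\begin{proof}
It suffices to treat a vertex $v'\in Y_v$. Suppose that $v'$ and $w$ are not linked. As $v\in S_{v'}$, Lemma \ref{linked}(b) shows that $v\notin S_w$. Hence $w\in X_v$.

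By \eqref{eq:tight} we have $v'\notin C_w$, and by assumption $v'\notin S_w$. So $v'\notin T_w$, which means that $v'\sim w$. Since $w\notin X_{v'}$, this gives $w\in C_{v'}$.

Let $w'\in X_w$, so that $w\in S_{w'}$. Because $w\in C_{v'}\cap S_{w'}$, the vertices $v'$ and $w'$ are not linked, by \eqref{eq:tight}. As above, it follows that $v\notin S_{w'}$. Because $w\in S_v\cap S_{w'}$, the vertices $v$ and $w'$ are linked. Hence $w'\in X_v$.

We have shown that $X_w\cup\{w\}\subseteq X_v$. Thus $k_1+1\le k_0$, contrary to \eqref{eq:order}.
\end{proof}

Let $P$ be the vertex set of a component of the switching graph, and put
\[
Q=\bigcup_{v\in P}X_v,\qquad B=P\cup Q=\bigcup_{v\in P}S_v\subseteq M.
\]
By Lemma \ref{spread}, every vertex of $P$ is linked to every vertex of $Q$.

\begin{prop}\label{closure}
For every $u\in B$ we have $S_u=T_u\cap B$.
\end{prop}
\begin{proof}
For $u\in P$ we already know that $S_u\subseteq B$. Let $w\in Q$, and fix $v\in P$ with $w\in X_v$.

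\textbf{Step 1: $X_w\subseteq Q$.} Let $w'\in X_w$. Then $w\in S_v\cap S_{w'}$, so $w'$ is linked to $v$, and hence to all of $P$. If $w'\notin Q$, this forces $P\subseteq Y_{w'}$. Then $S_v\cap S_{w'}$ contains the $k_0+1$ vertices of $Y_v\cup\{w\}$. But it has exactly $k_0$ elements by Lemma \ref{linked}(b), a contradiction.

\textbf{Step 2: $Y_w\subseteq P$.} Suppose that $x\in Y_w\setminus P$. For each $v'\in P$ we have $x\notin C_{v'}$ by \eqref{eq:tight}, and $x\notin S_{v'}$ because $x$ is low and $Y_{v'}\subseteq P$. So $x\notin T_{v'}$, that is, $x\sim v'$. In particular, $x$ is adjacent to all $k_0$ vertices of $Y_v$. Since $x\notin S_v\cup\{v\}$, equation \eqref{eq:eigen} gives $(Az_v)(x)=0$. So $x$ is also adjacent to all $k_0$ vertices of $X_v$. One of these is $w$, which contradicts $x\in Y_w$.

\textbf{Step 3: $C_u\cap B=\varnothing$ for all $u\in B$.} If $u\in Q$, then by \eqref{eq:tight} the set $C_u$ is disjoint from $\bigcup_{v'\in P}S_{v'}=B$. If $u\in P$, then $C_u$ is disjoint from $\bigcup_{w'\in Q}S_{w'}$, and it remains to check that this union contains $B$. It contains $Q$ by Step 1 and Lemma \ref{linked}(a). Step 1 also gives $|Q|\ge k_1+1>k_0$. So for each $v'\in P$ there is a vertex $w'\in Q\setminus X_{v'}$. It is linked to $v'$, and therefore $v'\in Y_{w'}$.
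\end{proof}

\begin{prop}\label{module}
The set $B$ is a module of $G$.
\end{prop}
\begin{proof}
Let $W$ be the space of real vectors that are supported on $B$ and have coordinate sum zero. It has dimension $|B|-1$ and contains the $|B|$ vectors $z_u$, $u\in B$. We claim that they span $W$.

Suppose that $\sum_{u\in B}g(u)z_u=0$. Applying $A-(\theta-1)I$ and using \eqref{eq:eigen}, we obtain
\[
\sum_{v\in P}g(v)z_v+\sum_{u\in B}k_ug(u)\varepsilon_u=0.
\]
By Lemma \ref{linked}(a), the coordinate $x\in P$ of this equality reads $k_0g(x)=\sum_{v\in Y_x}g(v)$. So $g(x)$ is the average of $g$ over the neighbours of $x$ in the switching graph. As $P$ is connected, $g$ is constant on $P$. The coordinate $w\in Q$ reads $k_1g(w)=-\sum_{v\in P}g(v)[w\in X_v]$, so this constant also determines $g$ on $Q$. The space of linear relations thus has dimension at most one, which proves the claim.

For $x\notin B$ and $u\in B$, equation \eqref{eq:eigen} gives $(Az_u)(x)=0$. Hence $a_G(x)$ is orthogonal to $W$, and so it is constant on $B$.
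\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Form $F$ from $G[B]$ by adding a vertex $r$ with neighbourhood $P$. Since $P$ and $Q$ are nonempty, (a) holds.

Let $u\in B$. By Proposition \ref{closure}, in passing to $K_u$ the vertex $u$ loses all its neighbours in $Q$ and gains all its non-neighbours in $P\setminus\{u\}$, and nothing else changes. Its neighbourhood in $K_u[B]$ is therefore $P\setminus\{u\}$. Renaming $u$ as $r$ turns $K_u[B]$ into $F-u$, which proves (b). Moreover, $u$ has the same degree in $G[B]$ as in $K_u[B]$, so $F$ is $|P|$-regular.

For distinct vertices $x,y$ of $F$, put
\[
h(x,y)=|N_F(x)\cap N_F(y)|-(\theta-1)[x\sim_F y].
\]
As vectors on $B\cup\{r\}$, we have $a_F(u)-a_F(r)=z_u+[u\in P](\varepsilon_r-\varepsilon_u)$. For $x\in B\setminus\{u\}$ this gives $z_u(x)=[x\sim_Fu]-[x\sim_Fr]$ and, by \eqref{eq:eigen},
\[
|N_F(x)\cap N_F(u)|-|N_F(x)\cap N_F(r)|=\bigl(\lambda_u-[u\in P]\bigr)z_u(x)=(\theta-1)z_u(x).
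\]
Thus $h(x,u)=h(x,r)$ for all distinct $x,u\in B$. Since $h$ is symmetric, it is constant, and $F$ is strongly regular.
\end{proof}

\textbf{Remark:} Condition (A) cannot be dropped from Theorem \ref{structure}. Take vertices $x_1,x_2,x_3,y_1,y_2,y_3$ and the edges $x_iy_j$ with $i+j\ge4$. This graph satisfies (B), since $x_i\leftrightarrow y_i$ is an automorphism. Changing the neighbourhood of $x_1$ to $\{y_2\}$, of $x_2$ to $\{y_1,y_3\}$, or of $x_3$ to $\{x_1,x_2,y_1\}$ gives an isomorphic graph. So every card has a second extension. However, the only module with more than one vertex is the whole graph, which has three degrees and so is not a card of a regular graph.

\section{Contradiction with a counterexample}
The following lemma is \cite[Theorem 6.4]{Z}; for earlier work on modules and reconstruction, see \cite{BGW}.

\begin{lem}\label{count}
Let $G$ and $K$ be graphs on $V$ with the same deck. If they differ only on pairs inside a nonempty module $B\ne V$ of $G$, then $G\cong K$.
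\end{lem}
\begin{proof}
Sort the induced embeddings of a graph $J$ according to the preimage $S$ of $B$. Since $B$ is a module of both graphs, for $\Gamma\in\{G,K\}$ we have
\[
\emb(J,\Gamma)=\sum_{S\subseteq V(J)}m(J,S)\,\emb\bigl(J[S],\Gamma[B]\bigr).
\]
Here $m(J,S)$ counts the induced embeddings of $J-S$ into $\Gamma-B$ whose adjacencies to $B$ are those required by $J$. It is the same for $G$ and $K$, and $m(J,V(J))=1$. Kelly's lemma and induction on $|V(J)|$ now give $\emb(J,G[B])=\emb(J,K[B])$ whenever $|V(J)|<n$. Taking $J=G[B]$ yields an isomorphism $G[B]\to K[B]$. Extended by the identity outside $B$, it is an isomorphism $G\to K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H\not\cong G$ has the same deck as $G$. By Lemma \ref{ext}, we can choose a second extension $K_v\cong H$ for every $v$. Take $B$, $F$ and $r$ from Theorem \ref{structure}.

If $B\ne V$, then Lemma \ref{count}, applied to $K_u$ for any $u\in B$, gives $G\cong K_u\cong H$, a contradiction.

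If $B=V$, then $F-r=G$, and $F-u\cong H$ for all $u\ne r$. The regular graph $F$ is neither complete nor edgeless, so $r$ has a neighbour $v$ and a non-neighbour $w\ne r$. An isomorphism $F-v\to F-w$ preserves degrees, so it maps $N_F(v)$ onto $N_F(w)$. It therefore extends to an automorphism $\alpha$ of $F$ with $\alpha(v)=w$. Since $v\sim_Fr$ and $w\nsim_Fr$, we have $\alpha(r)\ne r$. Hence
\[
G=F-r\cong F-\alpha(r)\cong H,
\]
which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} J. A. Bondy, R. L. Hemminger, Graph reconstruction---a survey, J. Graph Theory 1 (1977) 227--268.
\bibitem{BGW} R. Brignall, N. Georgiou, R. J. Waters, Modular decomposition and the Reconstruction Conjecture, arXiv:1112.1509.
\bibitem{GM} C. D. Godsil, B. D. McKay, Spectral conditions for the reconstructibility of a graph, J. Combin. Theory Ser. B 30 (1981) 285--289.
\bibitem{Hagos} E. M. Hagos, Some results on graph spectra, Linear Algebra Appl. 356 (2002) 103--111.
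\bibitem{HKLQ} S. Hayat, J. H. Koolen, F. Liu, Z. Qiao, A note on graphs with exactly two main eigenvalues, arXiv:1608.08702.
\bibitem{Kelly} P. J. Kelly, A congruence theorem for trees, Pacific J. Math. 7 (1957) 961--968.
\bibitem{McKay} B. D. McKay, Reconstruction of small graphs and digraphs, Australas. J. Combin. 83 (2022) 448--457.
\bibitem{MEH} W. J. Myrvold, M. N. Ellingham, D. G. Hoffman, Bidegreed graphs are edge reconstructible, J. Graph Theory 11 (1987) 281--302.
\bibitem{NW} C. St. J. A. Nash-Williams, The reconstruction problem, in: Selected Topics in Graph Theory, Academic Press, 1978, 205--236.
\bibitem{Spier} T. J. Spier, Efficient reconstruction of the characteristic polynomial, arXiv:2503.17853.
\bibitem{Tutte} W. T. Tutte, All the king's horses. A guide to reconstruction, in: Graph Theory and Related Topics, Academic Press, 1979, 15--33.
\bibitem{Ulam} S. M. Ulam, A Collection of Mathematical Problems, Interscience, 1960.
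\bibitem{Z} M. Zinchenko, Two types of cards in Kelly-Ulam conjecture, arXiv:2611.13728.
\end{thebibliography}

\end{document}
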